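\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}

\title[Asymptotically good LRCs of every locality]{A Tsfasman--Vl\u{a}du\c{t}--Zink bound for locally repairable codes of every locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\Kh}{\widehat{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mG}{\mathcal{G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
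\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\begin{abstract}
Towers of function fields yield locally repairable codes that beat the Gilbert--Varshamov type bound. The known constructions either restrict the locality $r$ by divisibility conditions or lose a term in the rate that does not vanish as the alphabet grows. We remove both defects. For every square $q$ and every $r\ge1$ we construct explicit $q$-ary linear codes with locality $r$, relative distance $\delta$ and rate
$R\ge \frac{r}{r+1}\big(1-\delta-\frac{1}{\sqrt q-1}\big)$.
Over the other non-prime fields the same holds with the Bassa--Beelen--Garcia--Stichtenoth constant in place of $\sqrt q-1$. The codes evaluate functions of trace zero in a tower with automorphisms of prescribed order. For fixed $\delta$ and large non-prime $q$, they exceed the Gilbert--Varshamov type bound for all localities at once. We also show that nonlinear codes do slightly better still.
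\end{abstract}

\maketitle

\section{Introduction}
In a distributed storage system, a lost symbol should be recoverable from a few other symbols. Locally repairable codes were introduced for this purpose \cite{GHSY12}, and many optimal codes of bounded length are now known, for instance those of \cite{TB14}. Much less is known when the alphabet and the locality are fixed and the length grows. In this paper we extend the Tsfasman--Vl\u{a}du\c{t}--Zink bound \cite{TVZ82} to codes of arbitrary locality over every non-prime finite field, with the same slope as the Singleton-type upper bound.

\subsection{Locally repairable codes and some bounds}
Throughout, $q$ is a power of a prime $p$.

\begin{defn}
A code $C\subseteq\F_q^n$ is a locally repairable code with locality $r$ if each coordinate $i$ has a set $I_i$ of at most $r$ other coordinates such that any two codewords that agree on $I_i$ also agree at $i$.
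\end{defn}

Write $M_q(n,d,r)$ for the largest size of such a code, linear or not, with minimum distance at least $d$, and put
\[R_q(r,\delta)=\limsup_{n\to\infty}\frac{\log_q M_q(n,\lfloor\delta n\rfloor,r)}{n}.\]
The Singleton-type bound \cite{GHSY12,CM15} reads
\begin{equation}\label{eq:S}
R_q(r,\delta)\le\frac r{r+1}(1-\delta).
\end{equation}
In the other direction, the Gilbert--Varshamov type bound of \cite{TBF16} states that for $0\le\delta\le1-q^{-1}$,
\begin{equation}\label{eq:GV}
R_q(r,\delta)\ge1-\min_{0<x\le1}\Big\{\frac{\log_q\big((1+(q-1)x)^{r+1}+(q-1)(1-x)^{r+1}\big)}{r+1}-\delta\log_qx\Big\}.
\end{equation}
This bound is not constructive.

\subsection{Known results}
Let $q$ be a square. Barg, Tamo and Vl\u{a}du\c{t} \cite{BTV17} used the Garcia--Stichtenoth towers to construct linear codes whose rate $R$ and relative distance $\delta$ satisfy
\begin{align}
R&\ge\frac r{r+1}\Big(1-\delta-\frac3{\sqrt q+1}\Big), && r=\sqrt q-1,\label{eq:BTV1}\\
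R&\ge\frac r{r+1}\Big(1-\delta-\frac{\sqrt q+r}{q-1}\Big), && (r+1)\mid(\sqrt q+1).\label{eq:BTV2}
\end{align}
Li, Ma and Xing \cite{LMX19} used subgroups of the automorphism groups in the tower of \cite{GS96}. When $r+1=jp^v$ with $p^v\mid\sqrt q$ and $j\mid\gcd(p^v-1,\sqrt q-1)$, they obtained
\begin{equation}\label{eq:LMX}
R\ge\frac r{r+1}\Big(1-\delta-\frac{\sqrt q+r-1}{q-\sqrt q}\Big).
\end{equation}
For a given $q$, these three bounds cover finitely many localities. Ma and Xing \cite{MX20} later proved, for all $q$ and $r$, that
\begin{equation}\label{eq:MX}
R\ge\frac r{r+1}\Big(1-\frac1{A(q)}\Big)-\delta,
\end{equation}
where $A(q)$ is Ihara's constant. A simpler proof is given in \cite{LMWX22}. The price of this generality is the slope $-1$ in place of $-r/(r+1)$. Thus \eqref{eq:MX} stays at least $\delta/(r+1)$ below \eqref{eq:S}, however large $q$ is.

\subsection{Our results}
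Let $q=p^w$ with $w\ge2$. We fix the notation
\begin{equation}\label{eq:gamma}
\alpha=p^{\lfloor w/2\rfloor},\qquad\beta=p^{\lceil w/2\rceil},\qquad\gamma=\frac12\Big(\frac1{\alpha-1}+\frac1{\beta-1}\Big).
\end{equation}
If $q$ is a square, then $1/\gamma=\sqrt q-1=A(q)$. Otherwise $1/\gamma$ is the lower bound on $A(q)$ due to Bassa, Beelen, Garcia and Stichtenoth \cite{BBGS15}, which is the best one known. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power that is not a prime, let $r$ be any positive integer, and let $0<\delta<1-\gamma$. There is an explicit family of $q$-ary linear $[n_i,k_i,d_i]$ locally repairable codes with locality $r$ such that $n_i\to\infty$, the ratios $n_{i+1}/n_i$ are bounded, and
\[d_i\ge\delta n_i,\qquad k_i\ge\frac r{r+1}(1-\delta-\gamma)\,n_i-2r.\]
In particular, the asymptotic rate satisfies
\begin{equation}\label{eq:main}
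R\ge\frac r{r+1}(1-\delta-\gamma).
\end{equation}
The coordinates split into groups of size $r+1$, and every codeword sums to zero on every group.
\end{theorem}

Here ``explicit'' means that the function fields, the automorphisms and the spaces of functions are given by formulas, with no random choice and no search over codes. We do not analyse running times.

\begin{cor}
If $q$ is a square, then for all $r\ge1$ and $0<\delta<1$,
\[\frac r{r+1}\Big(1-\delta-\frac1{\sqrt q-1}\Big)\le R_q(r,\delta)\le\frac r{r+1}(1-\delta).\]
\end{cor}
\begin{proof}
Combine \eqref{eq:main} with \eqref{eq:S}. The lower bound is trivial if $\delta\ge1-\gamma$.
\end{proof}

Nonlinear codes give a small further gain. This part is not constructive.

\begin{theorem}\label{thm:nonlinear}
Let $q$ be a prime power that is not a prime, let $r\ge1$, and put $\tau=q^{-2r/(r+1)}$. For $0<\delta<1$,
\[R_q(r,\delta)\ge\frac r{r+1}(1-\delta-\gamma)+\frac1{r+1}\log_q\Big(1+\binom{r+1}2\frac{(q-1)\tau^4}{1-q\tau^2}\Big).\]
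\end{theorem}

The proofs have two ingredients. The first is a change in the space of functions. As in \cite{TB14,BTV17,LMX19}, the repair groups are the fibres of an extension $F/E$ of degree $r+1$. Those papers evaluate polynomials of degree less than $r$ in an auxiliary function $x\in F$, and the poles of $x$ cost minimum distance. We evaluate instead all functions of trace zero in a Riemann--Roch space, so no auxiliary function is needed. Repair by a single addition was observed earlier, for codes on certain curves, in \cite{MT16,MTT18}.

The second ingredient is a tower with automorphisms of any prescribed order. It is built from the torsion points of a Drinfeld module with few nonzero coefficients. The use of such modules and the constant $1/\gamma$ come from \cite{BBGS15}. Gekeler \cite{Ge19} studied the Galois covers generated by their torsion points, including the ramification, and obtained good towers from them. Our tower is a variant of his, and we analyse it by Drinfeld's Tate uniformization \cite{Dr74}. We need two specific properties, an automorphism of order $r+1$ and a bound on $g(F)-g(E)$, and we give a self-contained proof of both.

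Theorem \ref{thm:nonlinear} adapts the method of Stichtenoth and Xing \cite{SX05}, which followed work of Xing \cite{Xi03} and Elkies \cite{El03}.

\subsection{Comparison}
For square $q$, the bound \eqref{eq:main} exceeds \eqref{eq:BTV2} and \eqref{eq:LMX} by
\[\frac{r(r-1)}{(r+1)(q-1)}\qquad\text{and}\qquad\frac{r(r-1)}{(r+1)(q-\sqrt q)},\]
respectively. It exceeds \eqref{eq:BTV1} whenever $q>4$. Unlike these bounds, it places no condition on $r$.

The bound \eqref{eq:main} also exceeds \eqref{eq:MX} by $\delta/(r+1)$ for every $r$. For non-square $q$, this comparison uses the best known value $1/\gamma$ for $A(q)$, as do the explicit codes of \cite{MX20}.

As an example, take $q=2^{12}$, $r=5$ and $\delta=1/2$. None of \eqref{eq:BTV1}--\eqref{eq:LMX} applies with $r=5$, although they can be used with a smaller locality.
\begin{center}
\begin{tabular}{l|c}
Bound & Rate\\ \hline
\eqref{eq:MX} & $0.3201$\\
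\eqref{eq:LMX}, with locality $3$ & $0.3627$\\
\eqref{eq:BTV2}, with locality $4$ & $0.3867$\\
\eqref{eq:GV}, not constructive (see \eqref{eq:app1}) & $<0.4029$\\
Theorem \ref{thm:main} & $0.4034$\\ \hline
Upper bound \eqref{eq:S} & $0.4167$
\end{tabular}
\end{center}

We turn to the Gilbert--Varshamov type bound. In \cite{LMX19,MX20} it was shown to be exceeded, for large $q$, in ranges of locality with $r\ge c\log_2q$ and $c>1$. The new bound exceeds it for all $r$ simultaneously. Let $H_2$ denote the binary entropy function.

\begin{prop}\label{prop:GV}
Let $q$ be a prime power that is not a prime, let $0<\delta<1-\gamma$, and put
\[\mu=\frac{H_2(\delta)}{\log_2q},\qquad\theta=\gamma+\delta\log_q\frac q{q-2}.\]
If $\mu^2>\theta(\theta+1-\delta)$, then \eqref{eq:main} is strictly larger than \eqref{eq:GV} for every $r\ge1$. For each fixed $\delta\in(0,1)$, this condition holds for all sufficiently large non-prime $q$. For $\delta=1/2$, it holds for every square $q\ge10^4$.
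\end{prop}
The proof is given in the Appendix.

\begin{rmk}
Our results say nothing about prime fields. For small $q$, or for $\delta$ near the ends of its range, \eqref{eq:GV} remains better than \eqref{eq:main}. For $r=1$, Theorems \ref{thm:main} and \ref{thm:nonlinear} give what one gets by repeating each symbol of the classical codes of \cite{TVZ82,BBGS15,El03,SX05}. The new cases are those with $r\ge2$.
\end{rmk}

\section{Preliminaries}
This section collects the standard facts that we use.

\subsection{Function fields over finite fields}
We follow \cite{St09}. Let $F/\F_q$ be a function field with full constant field $\F_q$ and genus $g(F)$. For a divisor $G$, the Riemann--Roch space $\mL(G)$ has dimension at least $\deg G+1-g(F)$, with equality if $\deg G\ge2g(F)-1$ \cite[Theorems 1.4.17 and 1.5.17]{St09}.

Let $F/E$ be a finite separable extension with the same constant field. For a place $P$ of $F$ above a place $Q$ of $E$, let $e(P|Q)$ be the ramification index and $d(P|Q)$ the different exponent. The Hurwitz formula \cite[Theorem 3.4.13]{St09} is
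\[2g(F)-2=[F:E](2g(E)-2)+\sum_Pd(P|Q)\deg P.\]
A divisor $D$ of $E$ has a conorm $\Con D$ in $F$. Its degree is $[F:E]\deg D$, and $\mL(\Con D)\cap E=\mL(D)$.

The Drinfeld--Vl\u{a}du\c{t} bound \cite[Theorem 7.1.3]{St09} says that a function field over $\F_q$ with at least $n$ rational places has genus at least $(1-o(1))\,n/(\sqrt q-1)$ as $n\to\infty$. We use it only in two remarks.

\subsection{Algebraic geometry codes}
Let $\mP$ be a set of $n$ rational places of $F$. Let $G$ be a divisor with $\deg G<n$ whose support avoids $\mP$. For a subspace $V\subseteq\mL(G)$, put
\[C(\mP,V)=\{(f(P))_{P\in\mP}: f\in V\}.\]
A nonzero $f\in V$ has at most $\deg G$ zeros in $\mP$. Hence this code has dimension $\dim V$ and minimum distance at least $n-\deg G$.

\subsection{Local fields}\label{sec:local}
Let $\Kh=\Fbar((1/t))$. Extend the valuation $v$ with $v(t)=-1$ to a fixed algebraic closure of $\Kh$. Every finite extension of $\Kh$ is complete and totally ramified. For finite separable extensions $\Kh\subseteq L_1\subseteq L_2\subseteq L_3$, the different exponents obey the following rules \cite[Chapters III and IV]{Se79}.
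\begin{itemize}
\item[(D1)] $d(L_3/L_1)=d(L_3/L_2)+[L_3:L_2]\,d(L_2/L_1)$.
\item[(D2)] If $p\nmid[L_2:L_1]$, then $d(L_2/L_1)=[L_2:L_1]-1$.
\item[(D3)] If $L_2/L_1$ is Galois and $\pi$ is a prime element of $L_2$, then $d(L_2/L_1)=\sum_{\sigma\ne1}v_{L_2}(\sigma\pi-\pi)$, where $v_{L_2}$ is the normalized valuation of $L_2$.
\end{itemize}

A series $\sum a_nx^n$ over a finite extension $L$ of $\Kh$ is entire if $v(a_n)/n\to\infty$. Its nonzero zeros are described by its Newton polygon \cite[Chapter 2]{Go96}. A side of slope $\kappa$ and horizontal length $l$ accounts for exactly $l$ zeros of valuation $-\kappa$, counted with multiplicity. These zeros are the roots of a polynomial over $L$. In particular, a nonconstant entire series maps the algebraic closure of $\Kh$ onto itself.

\section{A function field tower with automorphisms of prescribed order}
Let $K=\F_q(t)$ and let $\infty$ be the pole of $t$. With the notation \eqref{eq:gamma} we have $q=\alpha\beta$. Put
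\[u=\frac{q-1}{(\alpha-1)(\beta-1)}=1+2\gamma.\]
The goal of this section is the following result.

\begin{prop}\label{prop:tower}
For every $r\ge1$ there is a tower $F_1\subseteq F_2\subseteq\cdots$ of finite Galois extensions of $K$ with the following properties.
\begin{itemize}
\item[(i)] The zero of $t$ splits completely in $F_i/K$. In particular, $\F_q$ is the full constant field of $F_i$.
\item[(ii)] Each group $\Gal(F_i/K)$ has a cyclic subgroup of order $r+1$.
\item[(iii)] We have $[F_i:K]\to\infty$, and the degrees $[F_{i+1}:F_i]$ are bounded.
\item[(iv)] For every field $E$ with $K\subseteq E\subseteq F_i$,
\[g(F_i)-g(E)\le\gamma\,\big([F_i:K]-[E:K]\big).\]
\end{itemize}
\end{prop}

\subsection{Definition of the function fields}
Consider the additive polynomial
\[\varphi(x)=x^q+tx^\alpha.\]
Write $\varphi^j$ for its $j$-th iterate, with $\varphi^0(x)=x$. For a monic nonconstant polynomial $N=\sum a_jT^j\in\F_p[T]$ with $N(0)\ne0$, put $\varphi_N=\sum a_j\varphi^j$. This is a monic additive polynomial in $\F_q[t][x]$ of degree $q^{\deg N}$, and its derivative in $x$ is the nonzero constant $N(0)$. Its roots form a subgroup $\Lambda_N$ of the separable closure $K^{\rm sep}$, of order $q^{\deg N}$.

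Choose $s\ge1$ with $N\mid T^s-1$. Then $\varphi$ maps $\Lambda_N$ to itself, commutes with the Galois action, and satisfies $\varphi^s=1$ on $\Lambda_N$. Each $\sigma\in\Gal(K^{\rm sep}/K)$ acts on $\F_{q^s}$ as $c\mapsto c^{q^{\nu(\sigma)}}$ for a unique $\nu(\sigma)\in\mathbb Z/s\mathbb Z$. We therefore have a homomorphism
\[\rho_N:\Gal(K^{\rm sep}/K)\to\Aut(\Lambda_N),\qquad\rho_N(\sigma)=\sigma\circ\varphi^{-\nu(\sigma)}.\]
It is unchanged when $s$ is replaced by a multiple, so it does not depend on $s$.

Let $F_N$ be the fixed field of $\ker\rho_N$. It is a Galois extension of $K$ whose group is the image of $\rho_N$, and it lies in $\Omega_N=\F_{q^s}(t)(\Lambda_N)$. If $N\mid N'$, then $\rho_{N'}$ restricts to $\rho_N$ on $\Lambda_N$, so $F_N\subseteq F_{N'}$.

The field $F_N$ is generated over $K$ by the elements
\[\Theta(x,c)=\sum_{j=0}^{s-1}c^{q^j}\varphi^j(x),\qquad x\in\Lambda_N,\ c\in\F_{q^s}.\]
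Indeed, $\sigma\Theta(x,c)=\Theta(\rho_N(\sigma)x,c)$. Moreover, the values $\Theta(x,c)$ for $c\in\F_{q^s}$ determine $x$, because $\Theta(x,c)$ is a polynomial in $c$ of degree less than $q^s$ with linear coefficient $x$.

\subsection{The finite places}
For $c\in\F_q$, let $\Lambda_N^{(c)}\subseteq\Fbar$ be the set of roots of $\varphi_N$ after the substitution $t=c$. Define an additive map $\eta:\Fbar\to\Fbar$ by
\[\eta(x)=x+x^{1/\beta}.\]

\begin{lemma}\label{lem:finite}
The extension $F_N/K$ is unramified outside $\infty$, and the zero of $t$ splits completely. The map $\eta$ permutes $\Lambda_N^{(1)}$. The order of this permutation equals the order of a Frobenius element of $\Gal(F_N/K)$ above the zero of $t-1$.
\end{lemma}
\begin{proof}
The polynomial $\varphi_N$ is monic over $\F_q[t]$ and its discriminant is a nonzero constant. Hence $\Omega_N/K$ is unramified outside $\infty$.

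Let $P$ be a place of $\Omega_N$ above the zero of $t-c$, and let $\sigma_P$ be its Frobenius element. Then $\nu(\sigma_P)=1$. Reduction modulo $P$ is a bijection $\Lambda_N\to\Lambda_N^{(c)}$. It carries $\sigma_P$ to $x\mapsto x^q$ and $\varphi$ to $x\mapsto x^q+cx^\alpha$. Hence it carries $\rho_N(\sigma_P)^{-1}=\sigma_P^{-1}\varphi$ to
\[x\mapsto(x^q+cx^\alpha)^{1/q}=x+cx^{1/\beta}.\]
This map is the identity for $c=0$, and it is $\eta$ for $c=1$.
\end{proof}

For $j\ge1$, let $Z_j=\{x\in\Fbar:\eta^j(x)=x\}$, and let $j_p$ be the largest power of $p$ dividing $j$.

\begin{lemma}\label{lem:order}
We have $|Z_j|=\beta^{\,j-j_p}$. If $j>j_p$, then $\eta$ acts on $Z_j$ as a permutation of order exactly $j$.
\end{lemma}
\begin{proof}
Let $B$ be the bijection $x\mapsto x^\beta$ of $\Fbar$. Then $\eta=(1+B)B^{-1}$, so $Z_j$ is the kernel of $(1+B)^j-B^j$. The polynomial $(1+X)^j-X^j\in\F_p[X]$ has constant term $1$ and degree $j-j_p$. Thus $Z_j$ is the set of roots of a separable polynomial of degree $\beta^{\,j-j_p}$.

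Now let $j>j_p$, so that $j-j_p\ge j/2$. If the order of $\eta$ on $Z_j$ were a proper divisor $l$ of $j$, then $Z_j\subseteq Z_l$. This would give $j-j_p\le l-l_p<j/2$, a contradiction.
\end{proof}

\subsection{The infinite place}
The next lemma is an explicit case of the Tate uniformization. We use the notation of Section \ref{sec:local}.

\begin{lemma}\label{lem:tate}
There are elements $\omega,\lambda$, algebraic over $\Kh$, with
\[\omega^{\alpha-1}=1/t,\qquad\lambda^{\beta-1}\in\Kh(\omega),\qquad v(\lambda)=-u,\]
and there is a power $h>1$ of $p$, with the following property. If $y^h-y=\lambda$, then $\varphi_N$ splits over $\Kh(\omega,\lambda,y)$.
\end{lemma}
\begin{proof}
Choose $\omega$ with $\omega^{\alpha-1}=1/t$ and put $\varepsilon=\omega^{q-1}$. Then $v(\varepsilon)=(q-1)/(\alpha-1)$ and
\[\varphi(\omega x)=\omega(\varepsilon x^q+x^\alpha).\]
Define $c_i\in\Kh(\omega)$ by $c_0=1$ and $c_i=\sum_{j\ge0}(\varepsilon c_{i-1}^q)^{\alpha^j}$ for $i\ge1$. By induction these sums converge, and
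\[c_i=c_i^\alpha+\varepsilon c_{i-1}^q,\qquad v(c_i)=\frac{q^i-1}{\alpha-1}.\]
Since $q>\beta$, the $\F_\beta$-linear series $\Phi(x)=\sum_{i\ge0}c_ix^{\beta^i}$ is entire. The recursion and the equality $q=\alpha\beta$ give $\varepsilon\Phi(x)^q+\Phi(x)^\alpha=\Phi(x^\alpha)$, that is,
\begin{equation}\label{eq:functional}
\varphi(\omega\Phi(x))=\omega\Phi(x^\alpha).
\end{equation}

We first determine the zeros of $\Phi$. They are simple, since $\Phi'=1$. The segment from $(\beta^i,v(c_i))$ to $(\beta^{i+1},v(c_{i+1}))$ has slope $u\alpha^i$. These slopes increase strictly, so the segments are the sides of the Newton polygon. Hence $\Phi$ has exactly $\beta^{i+1}$ zeros of valuation at least $-u\alpha^i$, including $0$.

Let $\lambda$ be a zero of valuation $-u$. The zeros of this valuation are the $\beta-1$ elements of $\F_\beta^*\lambda$. Their product $-\lambda^{\beta-1}$ therefore lies in $\Kh(\omega)$. By \eqref{eq:functional}, every $\lambda^{\alpha^i}$ is a zero of $\Phi$. These zeros have distinct valuations $-u\alpha^i$, so they are linearly independent over $\F_\beta$. By the count above, they form an $\F_\beta$-basis of the space of all zeros.

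Choose $s$ with $N\mid T^s-1$ such that $h=\alpha^s$ is a power of $\beta$. Let $x$ be a root of $\varphi_N$, and write $x=\omega\Phi(z)$ with $z$ algebraic over $\Kh$. From $\varphi^s(x)=x$ and \eqref{eq:functional} we get $\Phi(z^h-z)=0$. Thus $z^h-z$ is a finite sum $\sum a_i\lambda^{\alpha^i}$ with $a_i\in\F_\beta\subseteq\F_h$. The element $\sum a_iy^{\alpha^i}$ solves the same equation as $z$, so the two differ by an element of $\F_h$. Hence $z$ lies in $\Kh(\omega,\lambda,y)$. This field is complete, so it also contains $x=\omega\Phi(z)$.
\end{proof}

\begin{lemma}\label{lem:different}
Let $K\subseteq E\subseteq F_N$ and let $P$ be a place of $E$ above $\infty$. Let $e=e(P|\infty)$, and let $e'$ be the largest divisor of $e$ that is prime to $p$. Then
\[d(P|\infty)=(1+u)e-(1+ue').\]
\end{lemma}
\begin{proof}
Put $L=\Kh(\omega,\lambda)$ and $e_L=[L:\Kh]$. The field $L$ arises by extracting an $(\alpha-1)$-th root and then a $(\beta-1)$-th root, and $\Kh$ contains all roots of unity. Hence $p\nmid e_L$. The number $b=-v_L(\lambda)=ue_L$ is a positive integer. It is prime to $p$, because $b(\alpha-1)(\beta-1)=(q-1)e_L$.

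Since $h\,v(y)=v(\lambda)$ and $\gcd(b,h)=1$, the extension $L(y)/L$ has degree $h$. It is Galois, with automorphisms $\sigma_a:y\mapsto y+a$ for $a\in\F_h$, and $v_{L(y)}(y)=-b$. Take a prime element $\pi_L$ of $L$ and integers $i,j$ with $hj-bi=1$. Then $p\nmid i$, and $\pi=y^i\pi_L^j$ is a prime element of $L(y)$. As $\sigma_a\pi/\pi=(1+a/y)^i$, we have $v_{L(y)}(\sigma_a\pi-\pi)=b+1$ for all $a\ne0$. By (D3),
\[d(L(y)/L'')=([L(y):L'']-1)(b+1)\]
for every field $L''$ between $L$ and $L(y)$. Then (D1) gives
\begin{equation}\label{eq:break}
d(L''/L)=([L'':L]-1)(b+1).
\end{equation}

Ramification indices and different exponents are preserved by constant field extension and by completion. So $e=[L':\Kh]$ and $d(P|\infty)=d(L'/\Kh)$, where $L'$ is the compositum of $\Kh$ with the image of $E$ under a suitable $K$-embedding into the algebraic closure of $\Kh$. Since $E\subseteq\Omega_N$, Lemma \ref{lem:tate} shows that $L'\subseteq L(y)$.

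Let $L''=L'L=L'(\omega,\lambda)$. The degree $f=[L'':L']$ is prime to $p$, and $e_p=[L'':L]$ is a power of $p$. From $ef=e_pe_L$ we get $e=e_pe'$ and $e_L=e'f$. Now compute $d(L''/\Kh)$ through $L'$ and through $L$, using (D1), (D2) and \eqref{eq:break}:
\[f-1+f\,d(P|\infty)=(e_p-1)(b+1)+e_p(e_L-1).\]
Add $1$ to both sides, substitute $b=ue_L$ and divide by $f$. The result is $d(P|\infty)+1=e+u(e-e')$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tower}}
\begin{proof}
Let $J=(p+1)(r+1)$, which is not a power of $p$. The map $x\mapsto x^q+x^\alpha$ is the composite of $\eta$ and $x\mapsto x^q$, and both of these permute the finite set $Z_J$. Let $s_0$ be the order of $x\mapsto x^q+x^\alpha$ on $Z_J$. Define
\[N_0=T^{s_0}-1,\qquad F_i=F_{N_0^i}\quad(i\ge1).\]
Part (i) follows from Lemma \ref{lem:finite}.

(ii) Let $\sigma_i\in\Gal(F_i/K)$ be a Frobenius element above the zero of $t-1$, and let $o_i$ be its order. The choice of $s_0$ gives $Z_J\subseteq\Lambda^{(1)}_{N_0}\subseteq\Lambda^{(1)}_{N_0^i}$. By Lemmas \ref{lem:finite} and \ref{lem:order}, $J$ divides $o_i$. Hence $\sigma_i^{o_i/(r+1)}$ has order $r+1$.

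(iii) We have $\Lambda^{(1)}_{N_0^i}\subseteq Z_{o_i}$, so $q^{is_0}\le\beta^{o_i}$. Thus $[F_i:K]\ge o_i\ge i$.

An element of $\Gal(F_{i+1}/F_i)$ corresponds to an automorphism $\rho$ of $\Lambda_{N_0^{i+1}}$ that commutes with $\varphi$ and is trivial on $\Lambda_{N_0^i}$. For $x\in\Lambda_{N_0^{i+1}}$ we have $\varphi_{N_0}(x)\in\Lambda_{N_0^i}$, and therefore $\varphi_{N_0}(\rho x-x)=0$. So $\rho-1$ is a homomorphism from $\Lambda_{N_0^{i+1}}/\Lambda_{N_0^i}$ to $\Lambda_{N_0}$. Both groups have order $q^{s_0}$, so the number of such $\rho$ is bounded independently of $i$.

(iv) For $K\subseteq E\subseteq F_i$, put
\[\Delta(E)=\sum_{P|\infty}\big(1+u\,e'(P)\big)\deg P.\]
The sum runs over the places of $E$ above $\infty$, and $e'(P)$ is the part of $e(P|\infty)$ that is prime to $p$. We have $\sum_{P|\infty}e(P|\infty)\deg P=[E:K]$. Lemmas \ref{lem:finite} and \ref{lem:different} and the Hurwitz formula then give
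\[2g(E)-2=(u-1)[E:K]-\Delta(E)=2\gamma[E:K]-\Delta(E).\]
Above each place $P$ of $E$ in the sum lies a place $\widetilde P$ of $F_i$, and it satisfies $e'(\widetilde P)\ge e'(P)$ and $\deg\widetilde P\ge\deg P$. Hence $\Delta(F_i)\ge\Delta(E)$. Subtracting the genus formula for $E$ from the one for $F_i$ proves (iv).
\end{proof}

\section{Construction of asymptotically good locally repairable codes}
We first describe a construction that works for any function field with a suitable group of automorphisms. We then apply it to the tower of Proposition \ref{prop:tower}.

\subsection{Locally repairable codes from functions of trace zero}\label{sec:trace}
Let $F/\F_q$ be a function field and let $\mG\subseteq\Aut(F/\F_q)$ be a subgroup of order $r+1$, with fixed field $E$. Suppose that $Q_0,Q_1,\dots,Q_m$ are distinct rational places of $E$ that split completely in $F$. Let $P_{i,1},\dots,P_{i,r+1}$ be the places above $Q_i$. Put
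\[\mP=\{P_{i,j}:1\le i\le m,\ 1\le j\le r+1\},\qquad n=|\mP|=m(r+1).\]
Write $\Tr f=\sum_{\sigma\in\mG}\sigma f$. For a divisor $D$ of $E$, define
\[V(D)=\{f\in\mL(\Con D):\Tr f=0\}.\]

Choose a prime element $\pi_i\in E$ at $Q_i$. It is also a prime element at each $P_{i,j}$, so every $f\in F$ has an expansion $\sum_lf_{i,j,l}\,\pi_i^l$ at $P_{i,j}$ with $f_{i,j,l}\in\F_q$. The expansion of $\sigma f$ at $P_{i,1}$ equals that of $f$ at $\sigma^{-1}(P_{i,1})$, and $\mG$ permutes the places above $Q_i$ simply transitively. Consequently,
\begin{equation}\label{eq:sum}
\Tr f=0\quad\Longrightarrow\quad\sum_{j=1}^{r+1}f_{i,j,l}=0\quad\text{for all $i$ and $l$}.
\end{equation}

\begin{lemma}\label{lem:dim}
Every divisor $D$ of $E$ satisfies $\dim V(D)\ge r\deg D-(g(F)-g(E))$.
\end{lemma}
\begin{proof}
The space $\mL(\Con D)$ is stable under $\mG$, so $\Tr$ maps it into $\mL(\Con D)\cap E=\mL(D)$. If $\deg D\ge2g(E)-1$, the Riemann--Roch theorem gives
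\[\dim V(D)\ge\big((r+1)\deg D+1-g(F)\big)-\big(\deg D+1-g(E)\big),\]
which is the claim.

For a general $D$, let $l$ be the coefficient of $Q_0$ in $D$. The map $f\mapsto(f_{0,j,-l-1})_j$ on $V(D+Q_0)$ has kernel $V(D)$. By \eqref{eq:sum}, its image has dimension at most $r$. Thus $\dim V(D)\ge\dim V(D+Q_0)-r$, and the claim for $D+Q_0$ implies the claim for $D$. Adding enough copies of $Q_0$ reduces us to the first case.
\end{proof}

\begin{theorem}\label{thm:code}
For an integer $a<m$, the code $C(\mP,V(aQ_0))$ is a linear $[n,k,d]$ locally repairable code with locality $r$, and
\[k\ge ra-(g(F)-g(E)),\qquad d\ge(r+1)(m-a).\]
Every codeword sums to zero on each set $\{P_{i,1},\dots,P_{i,r+1}\}$ with $1\le i\le m$.
\end{theorem}
\begin{proof}
The divisor $\Con(aQ_0)$ has degree $(r+1)a<n$ and its support avoids $\mP$. This gives the bound on $d$ and shows that $k=\dim V(aQ_0)$. The bound on $k$ is then Lemma \ref{lem:dim}. Finally, \eqref{eq:sum} with $l=0$ says that $\sum_jf(P_{i,j})=0$. So each symbol is minus the sum of the other $r$ symbols in its group.
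\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\begin{proof}
Let $F=F_i$ be a field of the tower in Proposition \ref{prop:tower}, with $[F:K]\ge2(r+1)$. Let $\mG$ be the subgroup of order $r+1$ given by part (ii), and let $E$ be its fixed field. Write $[E:K]=m+1$, so that $[F:K]=(r+1)(m+1)$. By part (i), the places $Q_0,\dots,Q_m$ of $E$ above the zero of $t$ are rational and split completely in $F$. By part (iv),
\begin{equation}\label{eq:genusdiff}
g(F)-g(E)\le\gamma r(m+1).
\end{equation}

Apply Theorem \ref{thm:code} with $a=m-\lceil\delta m\rceil$. The resulting code has length $n=[F:K]-(r+1)$ and minimum distance $d\ge(r+1)\delta m=\delta n$. Since $\gamma\le1$, its dimension satisfies
\[k\ge r\big((1-\delta)m-1\big)-\gamma r(m+1)\ge\frac r{r+1}(1-\delta-\gamma)\,n-2r.\]
The assertions about the lengths follow from part (iii), because $[F:K]/2\le n\le[F:K]$.
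\end{proof}

\begin{rmk}
For the localities in \eqref{eq:LMX}, one may keep the Garcia--Stichtenoth fields $F$ and the groups $\mG$ of \cite{LMX19}. There $g(F)\le(1+o(1))\,n/(\sqrt q-1)$. The field $E$ has at least $n/(r+1)$ rational places, so the Drinfeld--Vl\u{a}du\c{t} bound gives $g(E)\ge(1-o(1))\,n/((r+1)(\sqrt q-1))$. Theorem \ref{thm:code} then yields \eqref{eq:main} in that tower as well.
\end{rmk}

\begin{rmk}
For square $q$, no other choice of $F$ and $\mG$ improves the parameters guaranteed by Theorem \ref{thm:code} asymptotically. Indeed, the Hurwitz formula and the Drinfeld--Vl\u{a}du\c{t} bound give
\[g(F)-g(E)\ge\frac r{r+1}(g(F)-1)\ge(1-o(1))\,\frac r{r+1}\cdot\frac n{\sqrt q-1}.\]
\end{rmk}

\subsection{Proof of Theorem \ref{thm:nonlinear}}
As in \cite{SX05}, we allow a few poles at the evaluation places. At such a place we record the constant term of the expansion, which preserves the local parity checks by \eqref{eq:sum}.

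\begin{proof}
Fix $B\ge1$. Let $\Xi$ be the space of tuples $\xi=(\xi_1,\dots,\xi_{r+1})$ of polynomials in $X\F_q[X]$ of degree at most $B$ whose sum is zero. Its dimension is $rB$. Put
\[\wt(\xi)=\sum_{j:\,\xi_j\ne0}(1+\deg\xi_j),\qquad Y_B=\sum_{\xi\in\Xi}\tau^{\wt(\xi)},\]
and extend $\wt$ additively to $\Xi^m$. Counting only the tuples with at most two nonzero entries, we get
\begin{equation}\label{eq:Y}
\sup_BY_B\ge1+\binom{r+1}2\sum_{l\ge1}(q-1)q^{l-1}\tau^{2l+2}=1+\binom{r+1}2\frac{(q-1)\tau^4}{1-q\tau^2}.
\end{equation}

Take $F$, $E$ and $m$ as in Section \ref{sec:proof}, and let $m\to\infty$ along the tower. Give $\xi\in\Xi$ the probability $\tau^{\wt(\xi)}/Y_B$, and let $\overline w$ be the mean weight. Let $S\subseteq\Xi^m$ be the set of sequences whose weight is within $m^{2/3}$ of $m\overline w$, and put $b=m\overline w+m^{2/3}$. By Chebyshev's inequality, $S$ has probability at least $1/2$ in the product distribution for large $m$. Each element of $S$ has probability at most $\tau^{b-2m^{2/3}}Y_B^{-m}$. Hence
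\begin{equation}\label{eq:sizeS}
\log_q|S|\ge m\log_qY_B+\frac{2r}{r+1}\,b-o(m).
\end{equation}

Define
\[a=\Big\lfloor\frac{(1-\delta)n-2b}{r+1}\Big\rfloor,\qquad D=aQ_0+B(Q_1+\dots+Q_m).\]
The integer $a$ may be negative. For $f\in V(D)$, let $\Pi(f)$ be the array of polar parts $\sum_{l=1}^Bf_{i,j,-l}X^l$, where $1\le i\le m$ and $1\le j\le r+1$. By \eqref{eq:sum}, $\Pi$ is a linear map from $V(D)$ to $\Xi^m$. Averaging over the translates of $S$, we find $\zeta\in\Xi^m$ such that $U=\Pi^{-1}(\zeta+S)$ has at least $|V(D)|\,|S|\,q^{-rBm}$ elements. Lemma \ref{lem:dim}, \eqref{eq:genusdiff} and \eqref{eq:sizeS} now give
\begin{align*}
\log_q|U|&\ge ra-\gamma r(m+1)+\log_q|S|\\
&\ge\frac r{r+1}(1-\delta-\gamma)\,n+\frac n{r+1}\log_qY_B-o(n).
\end{align*}

To $f\in U$ attach the word $(f_{i,j,0})\in\F_q^n$. By \eqref{eq:sum}, these words form a code with locality $r$. It remains to bound the distance.

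Let $f\ne f'$ be in $U$, with $\Pi(f)=\zeta+\xi$ and $\Pi(f')=\zeta+\xi'$, where $\xi,\xi'\in S$. Set $\deg0=0$. The function $f-f'$ has valuation at least $-a$ at each $P_{0,j}$. It has valuation at least $-\deg\xi_{i,j}-\deg\xi'_{i,j}$ at each $P_{i,j}\in\mP$, and it has no other poles. If $\xi_{i,j}=\xi'_{i,j}=0$ and the two words agree at $(i,j)$, then $f-f'$ vanishes at $P_{i,j}$. A principal divisor has degree zero, so the number of such positions is at most
\[(r+1)a+\sum_{i,j}(\deg\xi_{i,j}+\deg\xi'_{i,j}).\]
Adding the positions where $\xi_{i,j}$ or $\xi'_{i,j}$ is nonzero, we see that the words agree in at most
\[(r+1)a+\wt(\xi)+\wt(\xi')\le(r+1)a+2b\le(1-\delta)n\]
positions. So the code has $|U|$ words and minimum distance at least $\delta n$. Let $m\to\infty$, take the supremum over $B$, and apply \eqref{eq:Y}.
\end{proof}

\section*{Appendix}
Here we prove Proposition \ref{prop:GV}.

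\begin{proof}
Denote the right-hand sides of \eqref{eq:main} and \eqref{eq:GV} by $R_1$ and $R_{\rm GV}$. Let $\psi(x)$ be the expression minimized in \eqref{eq:GV}. The weighted inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
1+X\ge2^{H_2(\delta)}X^\delta\qquad(X>0).
\end{equation}
We derive two estimates, one for small $r$ and one for large $r$.

The code of words in $\F_q^{r+1}$ with sum zero has weight enumerator
\[W(x)=q^{-1}\big((1+(q-1)x)^{r+1}+(q-1)(1-x)^{r+1}\big).\]
It has at least $(q-2)^r$ words of full weight, so $W(x)\ge1+(q-2)^rx^{r+1}$. By \eqref{eq:amgm}, we obtain $(r+1)\psi(x)\ge1+\mu+\delta r\log_q(q-2)$. Therefore
\begin{equation}\label{eq:app1}
R_1-R_{\rm GV}\ge\frac{\mu-r\theta}{r+1}.
\end{equation}
Next, drop the nonnegative term $(q-1)(1-x)^{r+1}$ from $\psi$ and apply \eqref{eq:amgm} again. This gives $\psi(x)\ge\mu+\delta\log_q(q-2)$. Since $R_1\ge1-\delta-\gamma-(1-\delta)/(r+1)$, it follows that
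\begin{equation}\label{eq:app2}
R_1-R_{\rm GV}\ge\mu-\theta-\frac{1-\delta}{r+1}.
\end{equation}

If $r<\mu/\theta$, the right-hand side of \eqref{eq:app1} is positive. Otherwise $r+1\ge(\mu+\theta)/\theta$, and the right-hand side of \eqref{eq:app2} is at least
\[\frac{\mu^2-\theta(\theta+1-\delta)}{\mu+\theta}>0.\]
This proves the first assertion.

Since $\alpha\ge q^{1/3}$, we have $\theta=O(q^{-1/3})$. For fixed $\delta$, the quantity $\mu$ has order $1/\log q$. This proves the second assertion.

Finally, let $\delta=1/2$ and $\gamma=1/(\sqrt q-1)$. The condition becomes $\theta(\theta+\frac12)(\log_2q)^2<1$. Both $\theta$ and $\theta(\log_2q)^2$ are decreasing functions of the real variable $q\ge10^4$. At $q=10^4$ we have $\theta<0.01012$ and $(\log_2q)^2<176.6$, so the left-hand side is less than $0.92$.
\end{proof}

\end{document}
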